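\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Submaximal minors and the wildness of determinantal varieties}
\author{Claude}
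\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n=\Proj(R)$ be a standard determinantal scheme of codimension $c$, and let $J$ be the ideal of submaximal minors of its matrix. We show that $X$ is of wild representation type whenever $\hgt J\ge c+3$ and some graded piece of $R/J$ has dimension at least $3$. The required indecomposable maximal Cohen--Macaulay modules are kernels of explicit surjections. As an application, we obtain a short proof, under weaker numerical assumptions, of the theorem of Kleppe and Mir\'o-Roig on the wildness of general standard determinantal schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple reason why determinantal schemes carry large families of indecomposable arithmetically Cohen--Macaulay (ACM) sheaves. A projective scheme with such families in arbitrarily large dimension is called wild. Projective spaces lie at the opposite extreme, since by Horrocks' theorem their only indecomposable ACM sheaves are line bundles.

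Kleppe and Mir\'o-Roig proved in \cite[Theorem 3.13]{KM} that the scheme $X$ defined by the maximal minors of a general homogeneous $t\times(t+c-1)$ matrix $\varphi$ is wild, provided $\dim X\ge2$ and the degrees of the entries satisfy certain inequalities. They consider extensions of $M=\coker\varphi$ by a twist of its dual, which they compute by duality from a resolution of $S_{c+1}M$. Finding enough extensions takes separate arguments for $t=2$, $t=3$ and $t\ge4$, and two maximal rank computations. A second round of extensions then produces sheaves of high rank.

We use one construction for all cases. Let $P\to M$ be a minimal free cover over the coordinate ring of $X$, and let $f_0,f_1,f_2$ be linear forms which are independent modulo the submaximal minors of $\varphi$. To a pair $(\sigma,\tau)$ of $m\times m$ scalar matrices we attach the kernel of the surjection
\[
P^m\oplus M(-1)^m\arr M^m
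\]
whose second component is $f_0+f_1\sigma+f_2\tau$. This kernel is automatically maximal Cohen--Macaulay. A computation with $2\times2$ block matrices shows that non-conjugate indecomposable pairs give non-isomorphic indecomposable kernels. The only non-formal result on determinantal ideals that we quote is the classical acyclicity of the Eagon--Northcott family of complexes.

The paper is arranged as follows. Section 2 establishes the properties of $M$ that we need. Section 3 contains the construction, the resulting criterion (Theorem \ref{criterion}) and the theorem of Kleppe and Mir\'o-Roig (Theorem \ref{main}). The proof is complete at that point. Section 4 is a supplement which recovers the strict wildness noted in \cite[Remark 3.14]{KM}, and Section 5 comments on the hypotheses.

Two other approaches to wildness should be mentioned. Faenzi and Pons-Llopis \cite{FPL} determine the representation type of all reduced ACM schemes of positive dimension. They take syzygies of Ulrich modules built on linear sections, and need separate arguments in minimal and almost minimal degree. Drozd and Tovpyha \cite[Theorem 2.1]{DT} give a criterion based on syzygies of modules over an Artinian reduction. It covers many determinantal schemes, but neither cubic hypersurfaces nor varieties of minimal degree, and both occur in Theorem \ref{main}.

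The ingredients of our argument have earlier sources. The matrix $f_0+f_1\sigma+f_2\tau$ is a standard device, used for instance in \cite{DT}. The principle that kernels of surjections between rigid modules reproduce the modules over a stable endomorphism ring comes from cluster-tilting theory; see Iyama and Yoshino \cite[Proposition 6.2]{IY} and, closest to our setting, Demonet and Liu \cite[Theorem 3.2]{DL}. Proposition \ref{key} is a directly proved instance of it. The facts in Section 2 are known; in particular, Kleppe \cite{Kl} used the rigidity of $M$ in deformation theory. Our contribution is to apply this principle to $M$, where it reduces wildness to counting linear forms.

\vskip 2mm
\noindent\underline{Notation.} The field $K$ is algebraically closed, of any characteristic. We put $R=K[x_0,\dots,x_n]$ and $\mm=(x_0,\dots,x_n)$. Modules over $R$ and its quotients are graded and finitely generated, and $D_i$ is the part of $D$ of degree $i$. We write $\depth_JD\ge r$ if $H^i_J(D)=0$ for all $i<r$. Statements of \cite{KM} are numbered as in the arXiv version.

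\section{Background on determinantal modules}

Let $t\ge2$ and $c\ge1$. Consider a morphism of degree zero
\[
\varphi=(\varphi_{ij}):F=\bigoplus_{j=1}^{t+c-1}R(-a_j)\arr G=\bigoplus_{i=1}^{t}R(-b_i),
\]
where $a_1\ge\dots\ge a_{t+c-1}$ and $b_1\ge\dots\ge b_t$. Denote the bases of $F$ and $G$ by $(y_j)$ and $(g_i)$. Let $I\subset J$ be the ideals generated by the minors of $\varphi$ of size $t$ and $t-1$, respectively. We set
\[
A=R/I,\qquad M=\coker\varphi,\qquad N=\coker\big(\wedge^tF\otimes G^*\to\wedge^{t-1}F\big),
\]
where $g^*\in G^*$ acts by contraction with $g^*\circ\varphi$. By Cramer's rule $M$ is an $A$-module. We write $M^\vee=\Hom_A(M,A)$, $\overline G=G\otimes_RA$ and $Z=\ker(\overline G\to M)$.

\begin{definition}
The scheme $X=\Proj(A)$ is \emph{standard determinantal} of codimension $c$ if $\hgt I=c$. It is \emph{general} if $\varphi$ is a general element of $\Hom_R(F,G)_0$.
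\end{definition}

We shall quote the following classical result; see \cite[Theorem A2.10]{E}, applied to the complexes $\mathcal C^0$, $\mathcal C^1$ and $\mathcal C^{-1}$.

\begin{proposition}\label{EN}
If $\hgt I=c$, then $A$, $M$ and $N$ have projective dimension at most $c$ over $R$.
\end{proposition}

In particular, $A$ is Cohen--Macaulay and $M$ is a maximal Cohen--Macaulay (MCM) $A$-module. When $\dim X\ge1$, sheafification is an equivalence between MCM $A$-modules, with morphisms of degree zero, and ACM sheaves on $X$. We therefore work with modules.

\begin{lemma}\label{extend}
Let $D\to D'$ be a morphism of $R$-modules which is an isomorphism outside $V(J)$. If $\depth_JD\ge2$ and $\depth_JD'\ge1$, then it is an isomorphism.
\end{lemma}

\begin{proof}
The kernel lies in $H^0_J(D)=0$. The cokernel $Q$ equals $H^0_J(Q)$, which lies in an exact sequence between $H^0_J(D')=0$ and $H^1_J(D)=0$.
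\end{proof}

We always apply this with $D'=\Hom_A(L',L)$ and $\depth_JL\ge1$. Then $\depth_JD'\ge1$, since $D'$ embeds in a direct sum of twists of $L$.

\begin{proposition}\label{rigid}
Assume that $\hgt I=c$ and $\hgt J\ge c+3$. Then:
\begin{itemize}
\item[(1)] $\End_A(M)=A$;
\item[(2)] $N\cong M^\vee(-\sum b_i)$, and every morphism $M\to A$ has its image in $JA$;
\item[(3)] $\Ext^1_A(M,M)=\Ext^1_A(M,A)=0$;
\item[(4)] if multiplication by $f\in R$ on $M$ factors through a free $A$-module, then $f\in J$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\depth_JD\ge\hgt J-\pd_RD$ for every $D$, the modules $A$, $M$ and $N$ have $J$-depth at least $3$. At a prime $\pp\not\supset J$, a change of bases gives
\[
\varphi=\begin{pmatrix}1_{t-1}&0&\cdots&0\\0&z_1&\cdots&z_c\end{pmatrix}.
\]
Hence $M_\pp\cong R_\pp/(z_1,\dots,z_c)=A_\pp$.

(1) Apply Lemma \ref{extend} to $A\to\End_A(M)$.

(2) Send $w_1\wedge\dots\wedge w_{t-1}\in\wedge^{t-1}F$ to the functional
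\[
g\longmapsto\det(\varphi w_1,\dots,\varphi w_{t-1},g)\bmod I .
\]
This functional vanishes on the image of $\varphi$ and takes values in $JA$. By Cramer's rule the relations of $N$ go to zero, so we obtain $\varepsilon:N\to M^\vee(-\sum b_i)$. In the local form above, contraction with $g_1^*,\dots,g_{t-1}^*$ shows that $N_\pp$ is generated by $y_1\wedge\dots\wedge y_{t-1}$, and contraction with $g_t^*$ shows that every $z_j$ kills this generator. Its image generates $M_\pp^\vee\cong A_\pp$. Thus $\varepsilon_\pp$ is an isomorphism, and Lemma \ref{extend} applies.

(3) Let $L$ be $M$ or $A$. By (1) and (2), $\Hom_A(M,L)$ has $J$-depth at least $3$. Hence $D=\Hom_A(\overline G,L)/\Hom_A(M,L)$ has $J$-depth at least $2$. The inclusion $D\subset\Hom_A(Z,L)$ has cokernel $\Ext^1_A(M,L)$. This cokernel vanishes outside $V(J)$, so it is zero by Lemma \ref{extend}.

(4) For $\lambda\in M^\vee$ and $v,w\in M$ we have
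\begin{equation}\label{sym}
\lambda(v)w=\lambda(w)v,
\end{equation}
because this holds outside $V(J)$ and $H^0_J(M)=0$. If $fv=\sum\lambda_i(v)w_i$ for all $v$, then \eqref{sym} and (1) give $f=\sum\lambda_i(w_i)$ in $A$. Now use (2) and $I\subset J$.
\end{proof}

For general matrices, the bound on $\hgt J$ is obtained in \cite[Remark 3.3]{KM} from Bertini-type theorems. A direct count suffices.

\begin{lemma}\label{general}
Assume that $n-c\ge2$ and $a_{c+i}\ge b_i$ for $1\le i\le t-1$. Then $\hgt J\ge c+3$ for general $\varphi$.
\end{lemma}

\begin{proof}
Put $\nu_i=\#\{j: a_j\ge b_i\}$, so that $\nu_i\ge c+i$ for $i<t$ and $\nu_t=c+t-1$. Let $U$ be the space of scalar $t\times(t+c-1)$ matrices whose $i$-th row is supported in the first $\nu_i$ columns, for every $i$. Let $\Sigma\subset U$ be the locus of rank at most $t-2$.

A matrix in $\Sigma$ has two rows, with indices $r<s$, each of which is a combination of earlier rows. Row $r$ can be eliminated from the second combination. So the matrix is determined by its other rows and by $(r-1)+(s-2)$ coefficients. Since
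\[
\nu_r+\nu_s-(r+s-3)\ge(c+r)+(c+s-1)-(r+s-3)=2c+2\ge c+3,
\]
$\Sigma$ has codimension at least $c+3$ in $U$.

For each nonzero $x\in K^{n+1}$, evaluation at $x$ is a linear surjection $\Hom_R(F,G)_0\to U$. Hence the pairs $(\varphi,x)$ with $x\ne0$ and $\varphi(x)\in\Sigma$ form a set of codimension at least $c+3$. Its fibre $V(J)\setminus\{0\}$ over a general $\varphi$ is therefore empty or of dimension at most $n-c-2$. As $n-c-2\ge0$, the same bound holds for $V(J)\subset K^{n+1}$.
\end{proof}

\section{Determinantal varieties of wild representation type}

\begin{definition}
An ACM scheme $X\subset\PP^n$ is of \emph{wild representation type} if it supports families of arbitrarily large dimension of pairwise non-isomorphic indecomposable ACM sheaves.
\end{definition}

Let $\Lambda$ be the free associative $K$-algebra on two generators. By a $\Lambda$-module we mean a finite-dimensional one, that is, a finite-dimensional vector space $V$ with two endomorphisms $\sigma_V,\tau_V$. Tensor products with $V$ are taken over $K$, and for a linear map $u:V\to W$ we write $u$ also for $1\otimes u$.

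\begin{construction}\label{constr}
Assume that $\hgt I=c$ and $\hgt J\ge c+3$, and that $f_0,f_1,f_2\in R_e$ are linearly independent modulo $J$. In particular $e\ge1$ and $J\subset\mm$. Let $\pi:P\to M$ be a minimal graded free cover over $A$. For a $\Lambda$-module $V$ put
\[
\xi_V=f_0\cdot1_V+f_1\sigma_V+f_2\tau_V,\qquad C_V=(P\otimes V)\oplus(M(-e)\otimes V),
\]
and define $E_V$ by the exact sequence
\begin{equation}\label{EV}
0\arr E_V\arr C_V\xrightarrow{\ (\pi,\ \xi_V)\ }M\otimes V\arr0 .
\end{equation}
As the kernel of a surjection of MCM modules, $E_V$ is MCM. Outside $V(J)$ it is locally free of rank $\rk P\cdot\dim V$.
\end{construction}

\begin{proposition}\label{key}
Every morphism $h:E_V\to E_W$ of degree zero extends to a morphism $p:C_V\to C_W$ of degree zero such that
\[
p\equiv\begin{pmatrix}u&0\\ *&u\end{pmatrix}\pmod{\mm}
\]
for some morphism of $\Lambda$-modules $u:V\to W$.
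\end{proposition}

\begin{proof}
By Proposition \ref{rigid}(3), $\Ext^1_A(M\otimes V,C_W)=0$. So $h$ extends to a morphism $p=(p_{ij})$ of degree zero, and $p$ induces a map $u:M\otimes V\to M\otimes W$ on the quotients. By Proposition \ref{rigid}(1), both $u$ and $p_{22}$ are given by $K$-linear maps $V\to W$. The identity $(\pi,\xi_W)\,p=u\,(\pi,\xi_V)$ reads
\begin{equation}\label{two}
\pi p_{11}+\xi_Wp_{21}=u\pi,\qquad \pi p_{12}+\xi_Wp_{22}=u\xi_V .
\end{equation}
By the second equation, the matrix
\[
u\xi_V-\xi_Wp_{22}=f_0(u-p_{22})+f_1(u\sigma_V-\sigma_Wp_{22})+f_2(u\tau_V-\tau_Wp_{22})
\]
defines a map that factors through a free module. Its entries lie in $J$ by Proposition \ref{rigid}(4), so the three coefficients vanish. Thus $p_{22}=u$ and $u$ is $\Lambda$-linear.

Modulo $\mm$, the map $\xi_W$ is zero and $\pi$ is bijective, so the first equation gives $p_{11}\equiv u$. Finally $p_{12}\equiv0$ by Proposition \ref{rigid}(2).
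\end{proof}

This gives our criterion, in which $\varphi$ need not be general.

\begin{theorem}\label{criterion}
Let $X\subset\PP^n$ be a standard determinantal scheme of codimension $c$. Assume that $\hgt J\ge c+3$ and $\dim_K(R/J)_e\ge3$ for some $e$. Let $V$ and $W$ be indecomposable $\Lambda$-modules. Then:
\begin{itemize}
\item[(1)] $E_V$ is indecomposable;
\item[(2)] if $E_V$ is isomorphic to a twist of $E_W$, then $V\cong W$.
\end{itemize}
Moreover, for every $m\ge1$ there is a flat family of dimension $m^2-m+1$ of pairwise non-isomorphic indecomposable ACM sheaves on $X$ of rank $m\rk P\le mt$. In particular, $X$ is of wild representation type.
\end{theorem}

\begin{proof}
By Fitting's lemma, an endomorphism of $V$ is nilpotent or invertible. By the graded Nakayama lemma, a degree zero endomorphism of $C_V$ is nilpotent (resp.\ invertible) if it is so modulo $\mm$.

(1) Let $h\in\End_A(E_V)_0$ be idempotent, and take $p$ and $u$ as in Proposition \ref{key}. If $u$ is nilpotent, so is $p$, and $h=0$. If $u$ is invertible, so is $p$; then $h$ is injective, and $h=1$.

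(2) By \eqref{EV}, the Hilbert series of $E_V$ and $E_W$ are proportional, so the twist is trivial. Apply Proposition \ref{key} to an isomorphism and to its inverse, obtaining $p,u$ and $p',u'$. Since $p'p$ is the identity on $E_V\ne0$, it is not nilpotent. Hence $u'u$ is not nilpotent, so it is invertible. Thus $V$ is a direct summand of $W$, and $V\cong W$.

For the last assertion, fix a diagonal $m\times m$ matrix $\sigma$ with distinct eigenvalues. Let $\tau$ range over the affine space of matrices with $\tau_{i,i+1}=1$ for $1\le i<m$, which has dimension $m^2-m+1$. A morphism $u:(K^m,\sigma,\tau)\to(K^m,\sigma,\tau')$ commutes with $\sigma$, so it is diagonal. The entries $(i,i+1)$ of $u\tau=\tau'u$ show that it is scalar. These $\Lambda$-modules are therefore indecomposable and pairwise non-isomorphic, and (1) and (2) apply. The modules $E_V$ form a flat family because \eqref{EV} is defined over the parameter space, and its last two terms are flat over it.
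\end{proof}

To state the theorem of Kleppe and Mir\'o-Roig, we put
\[
\delta=\sum_{j=c+1}^{t+c-1}a_j-\sum_{i=1}^{t-1}b_i,\qquad \rho=1+b_1-b_t,\qquad \alpha=\#\{j:a_j=a_{c+1}\}.
\]

\begin{theorem}[{\cite[Theorem 3.13]{KM}}]\label{main}
Let $X\subset\PP^n$ be a general standard determinantal scheme of codimension $c\ge1$ with $\dim X\ge2$. Suppose that $a_{c+i}\ge b_i$ for $1\le i\le t-1$, with strict inequalities if $c=1$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\delta>\rho$; and, in case $a_{c+1}\le b_1+1$, also $a_{c+2}>b_1$ if $t=3$ and $a_{c+3}>b_1$ if $t\ge4$;
\item[(b)] $t=2$ and $\delta=\rho$; and, in case $\delta=1$, also $2\alpha\le n-2$.
\end{itemize}
Then $X$ is of wild representation type.
\end{theorem}

\begin{proof}
Lemma \ref{general} gives $\hgt J\ge c+3$. Every nonzero minor of size $t-1$ has degree at least $\delta\ge\rho\ge1$. If $\delta\ge2$, then $\dim(R/J)_1=n+1\ge3$. If $\delta=1$, we are in case (b) and $J_1$ is spanned by the entries of the last $\alpha$ columns, so $\dim(R/J)_1\ge n+1-2\alpha\ge3$. Apply Theorem \ref{criterion} with $e=1$.
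\end{proof}

\begin{remark}
(i) The whole of condition (a) can be replaced by $\delta\ge2$, and the inequalities need not be strict when $c=1$.

(ii) Generality served only to ensure $\hgt J\ge c+3$. So we also obtain the version for arbitrary matrices in \cite[Remark 3.15]{KM}.

(iii) The dimension of our families is quadratic in the rank, whereas the lower bound in \cite[Remark 3.14]{KM} is linear.
\end{remark}

\section{Strict wildness}

We call $X$ \emph{strictly wild} if there is an exact, fully faithful $K$-linear functor from $\Lambda$-modules to ACM sheaves on $X$ (cf.\ \cite{FPL}). It is remarked in \cite{KM} that the schemes of Theorem \ref{main} have this stronger property. When all entries of $\varphi$ have positive degree, Construction \ref{constr} already provides such a functor. Otherwise we use the pair of modules chosen in \cite{KM}, and write down their extensions directly.

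\begin{proposition}
Under the hypotheses of Theorem \ref{main}, $X$ is strictly wild.
\end{proposition}

\begin{proof}
\noindent\underline{Case 1:} $a_{t+c-1}>b_1$. Here $P=\overline G$, and $Z$ vanishes in degrees $\le b_1$. Under (a) we have $J_\rho=0$. Under (b), $J_\rho$ is spanned by the entries of $\varphi$ of degree $\rho$. There are $2\alpha\le n-2$ of them if $\rho=1$, and $\alpha\le c+1\le n-1$ if $\rho\ge2$. So their number is at most $\dim R_\rho-3$, and by generality they are linearly independent. In both cases we may take $e=\rho$ in Construction \ref{constr}.

We claim that every $\gamma:M(-\rho)\to Z$ of degree zero vanishes. By Proposition \ref{rigid}(2), $M^\vee$ is zero in degrees below $\delta-b_t$. Under (a) this gives $\Hom_A(M(-\rho),P)_0=\bigoplus_i(M^\vee)_{\rho-b_i}=0$. Under (b), comparing degrees shows that $\gamma(g_i)=\sum_j\lambda_{ij}\varphi(y_j)$, where $\lambda_{ij}\in K$ and $j$ runs over the indices with $a_j-b_i=\rho$. The map $\gamma\pi:P(-\rho)\to P$ kills $Z(-\rho)$ and has its image in $Z$. Its trace $\sum\lambda_{ij}\varphi_{ij}$ therefore vanishes outside $V(J)$, where $Z$ is locally a direct summand of $P$. So the trace is zero in $A$. As $I_\rho=0$, linear independence gives $\lambda_{ij}=0$, proving the claim.

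Now let $h$, $p$ and $u$ be as in the proof of Proposition \ref{key}. Since $M(-\rho)$ vanishes in degrees $\le b_1$, we have $p_{21}=0$. By \eqref{two}, the maps $p_{11}-u$ and $p_{12}$ take values in $Z\otimes W$. The first is zero for degree reasons, and the second by the claim. So $h$ is induced by $u$, and the functor $V\mapsto E_V$ is full. It is exact and faithful because $E_V$ is functorially an extension of $M(-\rho)\otimes V$ by $Z\otimes V$.

\vskip 2mm
\noindent\underline{Case 2:} $a_{t+c-1}\le b_1$. Since $\delta\ge1$, we have $t\ge3$, so (a) holds. Put
\[
k=\sum_{j>c}a_j-b_1-1,\qquad L=N(k)\cong M^\vee(\delta-\rho-2b_t).
\]
As $L$ vanishes in degrees $\le b_1$, we have $\Hom_A(\overline G,L)_0=0$. Hence
\[
\Hom_A(M,L)_0=0,\qquad \Ext^1_A(M,L)_0=\Hom_A(Z,L)_0 .
\]
By \cite[Theorem A2.10]{E} for the complex $\mathcal C^2$, the conditions $\hgt I=c$ and $\hgt J\ge c+1$ imply $\pd_RS_2M\le\max(c,2)$. So $\depth_JS_2M\ge2$. Lemma \ref{extend} now applies to $A\to\End_A(L)$ and to the map $S_2M\to\Hom_A(M^\vee,M)$ that sends $vw$ to $\lambda\mapsto\lambda(v)w$, which is well defined by \eqref{sym}. We get
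\[
\End_A(L)_0=K,\qquad \Hom_A(L,M)_0=(S_2M)_{2b_t+\rho-\delta}=0 .
\]

For $\eta\in(\wedge^{t-2}F)_k$, the map $F\to L$, $w\mapsto\eta\wedge w$, factors through $Z$ by the formula for $\varepsilon$. Suppose that it is zero. The relations of $N$ have degree greater than $k+a_c$, so $\eta\wedge y_j=0$ in $\wedge^{t-1}F$ for each of the $t$ indices $j\ge c$. Since $\eta\in\wedge^{t-2}F$, this forces $\eta=0$. Therefore
\[
\dim\Hom_A(Z,L)_0\ \ge\ \dim(\wedge^{t-2}F)_k\ \ge\ \sum_{j>c}\dim R_{a_j-b_1-1}\ \ge\ 3 .
\]
The middle inequality counts multiples of $y_{c+1}\wedge\dots\wedge\widehat{y_j}\wedge\dots\wedge y_{t+c-1}$. For the last one, the first summand suffices if $a_{c+1}>b_1+1$. Otherwise (a) and $a_{t+c-1}\le b_1$ give $t\ge4$ and $a_{c+3}>b_1$, so three summands are nonzero.

We conclude with the usual extension argument (cf.\ \cite{FPL}). Choose linearly independent $\theta_0,\theta_1,\theta_2\in\Hom_A(Z,L)_0$. Pushing out $Z\otimes V\subset\overline G\otimes V$ along $\theta_0\otimes1+\theta_1\otimes\sigma_V+\theta_2\otimes\tau_V$ gives an exact functor $V\mapsto E'_V$ to MCM modules, with
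\[
0\arr L\otimes V\arr E'_V\arr M\otimes V\arr0 .
\]
By the computation of the $\Hom$ groups, a morphism $E'_V\to E'_W$ of degree zero amounts to a pair of linear maps $V\to W$, one on each end, compatible with the extension classes. As the $\theta_i$ are independent in $\Ext^1_A(M,L)_0$, compatibility means that the two maps are equal and $\Lambda$-linear.
\end{proof}

\section{Final comments}

Neither hypothesis of Theorem \ref{criterion} can be omitted; see the list of non-wild varieties in \cite{FPL}. A smooth plane cubic defined by a $3\times3$ linear determinant has $\dim(R/J)_1=3$ but $\hgt J=c+2$, and it is tame. The smooth quadric surface and the smooth cubic and quartic surface scrolls have $\hgt J=c+3$ but $R/J=K$, and they are not wild.

The modules $E_V$ need not be Ulrich. Our method does not address the separate results of \cite{KM} on Ulrich sheaves, or the conjecture stated there on the Ulrich wildness of linear determinantal schemes.

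\end{document}
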